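\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newtheorem{theorem}{Theorem}

\begin{document}
\begin{frontmatter}
\title{Nonlinear stability of nondegenerate solitons in multicomponent nonlinear Schr\"odinger type systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we prove that nondegenerate solitons, which carry different wave numbers in different modes, are nonlinearly stable in the natural physical norms, and so are their multisoliton extensions. For the focusing coupled nonlinear Schr\"odinger (CNLS) equations with any number of components, a solution starting within $L^2$ distance $\delta$ of an $M$-soliton stays for all time within $C\delta$ of a single exact $M$-soliton. The constant is independent of the positions and polarizations and remains bounded in the degenerate limit. The same holds for the matrix equation, and hence for the coherently coupled (CCNLS) equations with two or four components. For the $N$-component long-wave--short-wave resonance interaction (LSRI) system with nonlinearities of one sign, we prove orbital stability in the energy norm, again with a linear bound, for all bright multisolitons with distinct wave numbers.
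\end{abstract}
\end{frontmatter}

\section{Introduction}

A vector soliton is a localized wave whose components trap one another through the nonlinearity of the medium. In the classical Manakov soliton all the components share one complex wave number \cite{man}. Solitons with different wave numbers in different modes are called nondegenerate, and they can have several humps \cite{prl,qin}. Stalin, Ramakrishnan and Lakshmanan \cite{src} constructed them for the two-component CNLS, CCNLS and LSRI systems. The construction has since been extended to $N$ components, to collisions and to more general couplings \cite{ncomp,lsri22,gen}. Recently Guo, Luo and Wei \cite{glw} classified the real standing wave profiles of the focusing $N$-CNLS system.

These results do not tell us whether such a wave survives a disturbance. The question is a real one, since multi-hump solitons of nonintegrable cubic CNLS equations are found to be unstable \cite{py}. For the two-component Manakov system, Ling, Pelinovsky and Su \cite{lps} proved nonlinear stability of nondegenerate solitons and breathers. Ling and Su \cite{ls} extended this to $M$-solitons with distinct wave numbers. Their theorem needs the perturbation to be small in the Sobolev space $H^M$, so that each further wave number costs a derivative, and the soliton parameters are readjusted in time. Huang, Ling and Su \cite{hls} treat asymptotic stability by the $\bar\partial$ method, an inverse scattering technique which relies on spatial decay of the data. For the LSRI system, the stability theorems known to us concern solitary waves with one wave number \cite{gc,be}.

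More is known for the scalar NLS equation. Mizumachi and Pelinovsky \cite{mp} proved $L^2$ stability of one soliton by removing it with a B\"acklund transformation and restoring it later, and Contreras and Pelinovsky \cite{cp} treated multisolitons with localized perturbations. Koch and Tataru \cite{kt} obtained a uniform theorem in $H^s$, $s>-1/2$, which allows coinciding wave numbers.

In this letter, we prove a uniform $L^2$ theorem for any number of components (Theorem 1) and an energy norm theorem for the LSRI system (Theorem 2). From \cite{mp,kt} we borrow the strategy of removing and restoring solitons, the use of trace formulas, and the form of Theorem 1. Two ingredients are new. The first is the contour formula (\ref{key}), which compares a solution with an exact soliton without any coordinates on the soliton family. The second is a soliton-by-soliton comparison for the LSRI system, which absorbs the possibly large shifts caused by a small but slowly decaying long wave. Throughout, $M$ counts wave numbers, so that the fundamental nondegenerate Manakov and LSRI solitons of \cite{src} have $M=2$. We write $k=k_R+ik_I$, $|\cdot|$ for the Euclidean (Frobenius) norm and $\|\cdot\|$ for the $L^2(\mathbb R)$ norm.

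\section{Stability of nondegenerate bright solitons of CNLS system}

We begin with the equation
\begin{equation}
iQ_t+Q_{xx}+2QQ^\dagger Q=0 \label{nls}
\end{equation}
for a $p\times N$ matrix $Q$. For $p=1$ it is the focusing $N$-CNLS system. It is globally well posed in $L^2$, conserves the mass $\|Q\|^2$, and preserves $H^n$ and the Schwartz class. The scalar proofs \cite{tsu,caz} apply, since they use only the cubic form of the nonlinearity and mass conservation. Its Lax pair is \cite{apt}
\begin{equation}
\psi_x=\Big(\frac\lambda2J+U\Big)\psi,\qquad
\psi_t=i\Big(\frac{\lambda^2}2J+\lambda U+J(U_x-U^2)\Big)\psi, \label{lax}
\end{equation}
where $J=\diag(I_p,-I_N)$ and $U=\left(\begin{smallmatrix}0&Q\\-Q^\dagger&0\end{smallmatrix}\right)$.

\paragraph{Darboux steps and solitons}
Let $\psi\ne0$ solve (\ref{lax}) at $\lambda=\kappa$, with $\kappa_R\neq0$, and put $P=\psi\psi^\dagger/|\psi|^2$. The classical Darboux step \cite{zs,tu} is
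\begin{equation}
B_{\kappa,P}(\lambda)=I-\frac{2\kappa_R}{\lambda+\kappa^*}P,\qquad \tilde U=U+\kappa_R[J,P]. \label{dt}
\end{equation}
It gives a new solution $\tilde Q$ of (\ref{nls}), and $B_{\kappa,P}$ maps solutions of (\ref{lax}) for $Q$ to those for $\tilde Q$. We have
\begin{equation}
B_{\kappa,P}(\lambda)^{-1}=B_{\kappa,P}(-\lambda^*)^\dagger=B_{-\kappa^*,P}(\lambda),\qquad
\det B_{\kappa,P}=\frac{\lambda-\kappa}{\lambda+\kappa^*}. \label{sym}
\end{equation}
The step is undone by using $\psi/|\psi|^2$, which solves the new $x$-equation at $-\kappa^*$.

Split $\psi/|\psi|$ into blocks $w_1,w_2$ and put $s=|w_1|^2-|w_2|^2$. Then $\tilde Q=Q+2\kappa_Rw_1w_2^\dagger$ and $(\ln|\psi|^2)_x=\kappa_Rs$, and
\begin{equation}
s_x=\kappa_R(1-s^2)+4\Re(w_1^\dagger Qw_2),\qquad |\tilde Q|^2=|Q|^2+\kappa_Rs_x. \label{mass}
\end{equation}
Let $Q$ be of Schwartz class. Since $|s|\le1$, the first identity shows that $1-s^2$ is integrable and that $s\to\pm1$ at each end. Hence a step changes the mass by $0$ or $\pm2\kappa_R$. At an end where $s\to1$, the bounded function $w_2$ obeys $w_{2,x}=-\frac12(\kappa+\kappa_Rs)w_2-Q^\dagger w_1$, so it decreases rapidly together with its derivatives. The same is true of $w_1$ where $s\to-1$. Thus $\tilde Q$ is again of Schwartz class.

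Let $k_{jR}>0$ for $j=1,\dots,M$, with repetitions allowed. By an $M$-soliton with wave numbers $k_j$ we mean a solution $R$ obtained from zero by $M$ steps with $\kappa=-k_j^*$, each of which raises the mass. Thus $\|R\|^2=2\sum k_{jR}$. For $p=1$ and distinct $k_j$, the steps combine into the familiar formula
\begin{equation}
R=\sum_{l,j}(G^{-1})_{lj}e^{\eta_j}c_j,\quad
G_{jl}=\frac{1+c_jc_l^\dagger e^{\eta_j+\eta_l^*}}{k_j+k_l^*},\quad \eta_j=k_jx+ik_j^2t, \label{sol}
\end{equation}
with nonzero row vectors $c_j$. Taking $c_j$ along the $j$th coordinate vector $e_j$ gives the nondegenerate solitons. In particular, the Manakov case of Eq.~(7) of \cite{src} corresponds to $M=N=2$ and
\[
c_1=\frac{\alpha_1(k_1-k_2)}{2k_{1R}(k_1+k_2^*)}\,e_1,\qquad
c_2=\frac{\beta_1(k_2-k_1)}{2k_{2R}(k_2+k_1^*)}\,e_2 .
\]

\paragraph{Removing a soliton}
Let $Q$ be a Schwartz solution, $\lambda_R>0$ and $\theta=(\lambda x+i\lambda^2t)/2$. The Jost solution of (\ref{lax}) is $me^{\theta J}$, where $m=(m^-,m^+)$, $m^-\to\binom{I_p}{0}$ as $x\to-\infty$, and $m^+\to\binom{0}{I_N}$ as $x\to+\infty$ \cite{apt}. The two blocks of $m^-$ satisfy
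\begin{equation}
m_1=I+\int_{-\infty}^xQm_2\,dy,\qquad m_2=-\int_{-\infty}^xe^{-\lambda(x-y)}Q^\dagger m_1\,dy, \label{volt}
\end{equation}
and similarly for $m^+$. By Young's inequality the $n$th term of the Neumann series for $m_1$ has operator norm at most $(\|Q\|^2/\lambda_R)^n/n!$. A corresponding bound holds when $Q$ and $Q^\dagger$ are treated as independent.

For matrix functions of $x$ we introduce the norm
\[
\|A\|_X=\sup_x|A|+\|[J,A]\| .
\]
It is submultiplicative, because $[J,AA']=[J,A]A'+A[J,A']$. For $\lambda$ in a compact part of the right half-plane and $\|Q\|$ small, Eq.~(\ref{volt}) and Young's inequality give
\begin{equation}
\|m-I\|_X+\|m^{-1}-I\|_X\le C\|Q\|. \label{small}
\end{equation}

The analytic function $a(\lambda)=\det m$ is independent of $x$ and $t$. If $a(k)=0$, there are constant nonzero vectors $\xi^\pm$ with $\psi=m^-e^{\theta}\xi^-=m^+e^{-\theta}\xi^+$ at $\lambda=k$. For this $\psi$, at every time, $s$ runs from $1$ to $-1$. Let $B^\pm$ be the factors (\ref{dt}) built from $k$ and the projections on $\xi^\pm$. The new Jost matrix is $B_{k,P}\,m\diag(B^-,B^+)^{-1}$, and so
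\begin{equation}
\tilde a(\lambda)=a(\lambda)\frac{\lambda+k^*}{\lambda-k},\qquad \|\tilde Q\|^2=\|Q\|^2-2k_R. \label{rem}
\end{equation}
The inverse of a mass-raising step is of this kind, since $\psi/|\psi|^2$ then decays at both ends. Consequently an $M$-soliton has $a=\prod_j(\lambda-k_j)/(\lambda+k_j^*)$.

\paragraph{Size of the remainder}
Fix a compact set $K$ in the open right half-plane. Choose open discs $D',D$ with $K\subset D'$ and $\overline{D'}\subset D$, and with $\overline D$ in that half-plane. Constants below depend only on $K,M,p,N$. Let $\hat R$ be an $M$-soliton with wave numbers $\hat k_j\in K$. Let $Q$ be a Schwartz solution with $Q(0)=\hat R(0)+\delta\Phi$, where $\|\Phi\|=1$ and $\delta$ is small.

For complex $\epsilon$, compute $a_\epsilon(\lambda)$ from the pair $\hat R(0)+\epsilon\Phi$, $\hat R(0)^\dagger+\epsilon\Phi^\dagger$. This function is analytic and bounded for $|\epsilon|\le1$ and $\lambda\in\overline D$, so $|a_\epsilon-a_0|\le C|\epsilon|$. Also $|a_0|\ge1/C$ on $\partial D'$. By Rouch\'e's theorem there is a uniform $\epsilon_0>0$ such that $a_\epsilon$ has exactly $M$ zeros $k_j(\epsilon)$ in $D'$ for $|\epsilon|\le\epsilon_0$. Their power sums
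\[
\sum_jk_j(\epsilon)^l=\frac1{2\pi i}\oint_{\partial D'}\lambda^l\,\frac{\partial_\lambda a_\epsilon}{a_\epsilon}\,d\lambda
\]
are bounded analytic functions of $\epsilon$, even where zeros collide.

For real $\epsilon$ we can remove these zeros one after another. By (\ref{rem}) the mass left over is
\[
d(\epsilon)=\|\hat R(0)+\epsilon\Phi\|^2-2\Re\sum_jk_j(\epsilon)\ge0 .
\]
Since $d(0)=0$, we have $d'(0)=0$. Cauchy's estimate bounds $d''$ for $|\epsilon|\le\epsilon_0/2$, and hence $d(\delta)\le C\delta^2$. Thus removing the zeros $k_j=k_j(\delta)$ from $Q$ leaves a solution $Q_0$ with
\begin{equation}
\|Q_0(t)\|\le C\delta\quad\text{for all }t. \label{q0}
\end{equation}
From now on $m$ denotes the Jost matrix of $Q_0$, and $W(x,t,\lambda)$ the product of the $M$ removing factors.

\paragraph{Choice of the comparison soliton}
The matrix $H(\lambda)=(m^{-1}W)(0,0,\lambda)$ is analytic near $\overline D$, and its determinant vanishes there exactly at the $k_j$. Choose a rank one orthogonal projection $P_1$ with $P_1H(k_1)=0$. Then $B_{k_1,P_1}^{-1}H$ is analytic, and its determinant has one zero fewer. Repeating this, we obtain
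\[
H=B_{k_1,P_1}\cdots B_{k_M,P_M}\tilde H,
\]
with $\tilde H$ analytic and invertible near $\overline D$. Refactorizations of this type are standard in the dressing method \cite{tu}.

Now perform $M$ steps starting from zero. In the $j$th step take $\kappa=-k_j^*$ and let $\psi(0,0)$ span the range of $P_j$. Call the resulting solution $R$, and let $V(x,t,\lambda)$ be the inverse of the product of these factors. By (\ref{sym}), $V(0,0,\lambda)=B_{k_1,P_1}\cdots B_{k_M,P_M}$.

Let $Y_Q$ and $Y_R$ be the fundamental solutions of (\ref{lax}) for $Q$ and $R$ which equal $I$ at $x=t=0$. They are entire and invertible in $\lambda$. The intertwining property gives $WY_Q=me^{\theta J}H$ and $VY_R=e^{\theta J}V(0,0,\lambda)$. Therefore
\begin{equation}
V^{-1}m^{-1}W=Y_R\tilde HY_Q^{-1} \label{hol}
\end{equation}
is analytic and invertible near $\overline D$, for every $x$ and $t$.

\paragraph{The contour formula}
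The rational function $E=V^{-1}W$ has the expansion $I+E_1/\lambda+\cdots$ at infinity, and (\ref{dt}) shows that $U_Q-U_{Q_0}-U_R=\frac12[J,E_1]$. Here $E_1$ is the sum of the residues of $E$ at the points $k_j$ and $-k_j^*$. Let $A_1$ and $A_2$ be the sums of the residues in $D$ of $E$ and $E^{-1}$, respectively. Since $E(\lambda)=E^{-1}(-\lambda^*)^\dagger$, the residues of $E$ at the points $-k_j^*$ add up to $-A_2^\dagger$. Subtracting (\ref{hol}) from $E$, and its inverse from $E^{-1}$, changes no residue in $D$. We arrive at
\begin{equation}
\begin{gathered}
U_Q-U_R=U_{Q_0}+\tfrac12[J,A_1-A_2^\dagger],\\
A_1=\oint_{\partial D}V^{-1}(I-m^{-1})W\frac{d\lambda}{2\pi i},\qquad
A_2=\oint_{\partial D}W^{-1}(I-m)V\frac{d\lambda}{2\pi i}.
\end{gathered}\label{key}
\end{equation}

By (\ref{mass}), all the intermediate potentials in both chains of steps have bounded mass. Since $\kappa_R[J,P]=\tilde U-U$, every projection involved has $\|P\|_X\le C$. The contour stays a fixed distance from all the poles, so $V^{\pm1}$ and $W^{\pm1}$ are bounded in $X$ on $\partial D$, uniformly in $t$. Equations (\ref{small}), (\ref{q0}) and (\ref{key}) now give $\|Q(t)-R(t)\|\le C\delta$. In particular $\|R\|^2\ge2\sum k_{jR}-C\delta$. Each step must therefore have raised the mass, and $R$ is an $M$-soliton.

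Finally, approximate general $L^2$ data by Schwartz data. The parameters $(k_j,P_j)$ range over a compact set, so along a subsequence they converge, and the comparison solitons converge pointwise in $(x,t)$. The estimate passes to the limit by continuity of the flow and Fatou's lemma. The limit is an $M$-soliton by the same mass argument. We have proved the following.

\begin{theorem}
Given $p,N,M$ and a compact set $K$ in the open right half-plane, there are $\delta_0,C>0$ with the following property. Let $\hat R$ be any $M$-soliton of (\ref{nls}) with wave numbers $\hat k_j\in K$, and let $Q$ be any $L^2$ solution with $\delta=\|Q(0)-\hat R(0)\|<\delta_0$. Then there is an exact $M$-soliton solution $R$, with wave numbers $k_j$, such that
\[
\sup_{t\in\mathbb R}\|Q(t)-R(t)\|\le C\delta,\qquad
\Big|\sum_j(k_j^l-\hat k_j^l)\Big|\le C\delta\quad(1\le l\le M).
\]
\end{theorem}

The theorem covers multi-hump bound states, unequal velocities and collisions alike. No separation of the wave numbers was used, so the constants stay bounded in the degenerate limit $k_2\to k_1$. One cannot take $R=\hat R$, because a slight change in one $k_{jI}$ makes the humps drift apart.

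Stability in $H^n$ follows for every integer $n\ge1$, regardless of $M$. Each term of $P_x$ contains a factor $[J,P]$ or $U$. By induction, all Sobolev norms of $R(t)$ and $\hat R(t)$ are therefore uniformly bounded. If $\varepsilon=\|Q(0)-\hat R(0)\|_{H^n}$ is small, interpolation gives $\|Q(0)-R(0)\|_{H^n}\le C_n\varepsilon^{1/2}$. The expansion of $\ln a$ supplies a conserved quantity $\|\partial_x^nQ\|^2+K_n(Q)$ \cite{apt}. After integration by parts, the density of $K_n$ is a polynomial in derivatives of order at most $n-1$, so $K_n$ is Lipschitz on bounded sets of $H^{n-1/2}$. Conservation yields
\[
\|\partial_x^n(Q-R)\|^2\le C_n\varepsilon^{1/2}+|K_n(Q)-K_n(R)|+2\|Q-R\|\,\|\partial_x^{2n}R\| .
\]
While $\|Q-R\|_{H^n}\le1$, interpolation bounds the right side by $C_n\varepsilon^{1/(2n)}$. By continuity in time, $\sup_t\|Q(t)-R(t)\|_{H^n}\le C_n\varepsilon^{1/(4n)}$.

\section{Stability of nondegenerate solitons of CCNLS system}

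Next we turn to the coherently coupled equations
\begin{equation}
iq_{j,t}+q_{j,xx}+2\gamma\sum_l|q_l|^2q_j-\gamma\sum_lq_l^2\,q_j^*=0,\qquad\gamma>0. \label{cc}
\end{equation}
For four components, we use the standard quaternion representation
\[
Q(q)=\sqrt{\frac\gamma2}\begin{pmatrix}q_1+iq_2&q_3+iq_4\\-q_3+iq_4&q_1-iq_2\end{pmatrix}.
\]
This is a linear bijection onto the complex $2\times2$ matrices, with $|Q|^2=\gamma\sum|q_l|^2$, $\det Q=\frac\gamma2\sum q_l^2$ and $\operatorname{adj}(Q^\dagger)=Q(q^*)$. The Cayley--Hamilton theorem gives $QQ^\dagger Q=|Q|^2Q-(\det Q)\operatorname{adj}(Q^\dagger)$. Hence (\ref{cc}) is equivalent to (\ref{nls}) with $p=N=2$, and Theorem 1 holds for all its multisolitons.

The two-component system of \cite{src} is the case $q_3=q_4=0$. Then $Q$ is diagonal and the system splits into two scalar NLS equations, as is well known \cite{ps}. The seeds used in \cite{src} become $\sqrt{\gamma/2}\,(\alpha_1e^{\eta_1}\pm i\beta_1e^{\eta_2})$, so the nondegenerate soliton which they generate is a pair of scalar two-solitons. Applying Theorem 1 to each of them shows that a perturbed solution stays within $C\delta$ of an exact pair of two-solitons. This includes the breathing triple-hump states of \cite{src}. After the splitting, this two-component case also follows from \cite{kt}.

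\section{Stability of nondegenerate solitons of LSRI system}

Our last model is the $N$-component Yajima--Oikawa system \cite{yo},
\begin{equation}
iS_t+S_{xx}+LS=0,\qquad L_t=(|S|^2)_x, \label{yo}
\end{equation}
where the column $S\in\mathbb C^N$ collects the short waves and the real function $L$ is the long wave. Nonlinearity coefficients of one sign reduce to this form by rescaling $S$ and, if needed, reflecting $x$. We write $u=(S,L)$ and $\|u\|_E^2=\|S\|^2+\|S_x\|^2+\|L\|^2$. The system conserves
\[
I_1=\int|S|^2,\quad I_2=\int\Big(\Im S^\dagger S_x+\frac{L^2}2\Big),\quad I_3=\int\big(|S_x|^2-L|S|^2\big).
\]
Since $\int|L||S|^2\le\|L\|\,\|S\|_{H^1}\|S\|$, we have
\begin{equation}
I_1+I_2+I_3\ge\tfrac14\|u\|_E^2\qquad\text{if }\|S\|\le\tfrac12. \label{coer}
\end{equation}

We use the spectral problem
\begin{equation}
f_{xx}+Lf-\tfrac i2S^Tg=zf,\qquad g_x=S^*f. \label{sp}
\end{equation}
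Taking $g=-\int_x^\infty S^*f$ turns it into $\cL f=zf$, where $\cL$ is the Lax operator of the constrained KP hierarchy \cite{cheng}. It acts in $L^2$ with domain $H^2$. It is a relatively compact perturbation of $\partial_x^2$, so its nonreal spectrum is discrete. Equation (\ref{yo}) implies $\cL_t=i[\partial_x^2+L,\cL]$.

We shall also use a standard consequence of Levinson's theorem. For Schwartz $u$ and $z=\kappa^2$ with $\kappa_R\ne0$, Eq.~(\ref{sp}) has at each end a basis of solutions $(f,f_x,g)$ asymptotic to $(1,\pm\kappa,0)e^{\pm\kappa x}$ and $(0,0,e_l)$, with rapidly decreasing relative errors.

\paragraph{The binary Darboux transformation}
Take $M$ solutions $(\phi_j,\chi_j)$ of (\ref{sp}) at points $z_j$ which lie all above, or all below, the real axis. Form the row $\phi$, the $N\times M$ matrix $\chi$ and $Z=\diag(z_j)$. Given a further solution $(f,g)$ at $z\ne z_j^*$, define a Hermitian matrix $\Omega$ and a column $\omega$ by
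\begin{equation}
\begin{aligned}
\Omega Z-Z^\dagger\Omega&=\phi^\dagger\phi_x-\phi_x^\dagger\phi-\tfrac i2\chi^\dagger\chi,\\
(z-Z^\dagger)\omega&=\phi^\dagger f_x-\phi_x^\dagger f-\tfrac i2\chi^\dagger g .
\end{aligned}\label{om}
\end{equation}
Then $\Omega_x=\phi^\dagger\phi$ and $\omega_x=\phi^\dagger f$. When $\Omega$ is invertible, put $\rho=\phi\Omega^{-1}\phi^\dagger$ and
\begin{equation}
\tilde S^*=S^*-\chi\Omega^{-1}\phi^\dagger,\qquad \tilde L=L+2\rho_x. \label{bdt}
\end{equation}
This is the binary Darboux transformation \cite{ms} for (\ref{sp}). Substitution, using (\ref{om}) and $\rho_x=2\Re(\phi_x\Omega^{-1}\phi^\dagger)-\rho^2$, shows that
\[
(\tilde\phi,\tilde\chi)=(\phi\Omega^{-1},\chi\Omega^{-1}),\qquad
(\tilde f,\tilde g)=(f-\tilde\phi\omega,\;g-\tilde\chi\omega)
\]
solve (\ref{sp}) for $\tilde u$ at $Z^\dagger$ and $z$, respectively. The matrix (\ref{om}) of $(\tilde\phi,\tilde\chi)$ is $-\Omega^{-1}$. Hence a second transformation, built on $(\tilde\phi,\tilde\chi)$, returns $u$.

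It is convenient to rewrite (\ref{bdt}) as
\begin{equation}
S^*-\tilde S^*=F_1,\qquad (S^*-\tilde S^*)_x=\rho S^*+F_2,\qquad \tilde L-L=2F_3, \label{F}
\end{equation}
where
\[
F_1=\chi\Omega^{-1}\phi^\dagger,\quad F_2=\chi\Omega^{-1}\phi_x^\dagger-\rho F_1,\quad F_3=2\Re(\phi_x\Omega^{-1}\phi^\dagger)-\rho^2 .
\]
By (\ref{om}), $\rho$ and $F=(F_1,F_2,F_3)$ depend only on $Z$ and the values of the columns $(\phi_j,\phi_{j,x},\chi_j)$ at the point $x$. They are smooth wherever $\Omega$ is invertible, and they have two further properties.

(a) They do not change when a column is multiplied by a nonzero number.

(b) $F=0$ if each column is either $(1,\kappa_j,0)$, with $\kappa_j^2=z_j$, or $(0,0,g_j)$. Indeed, $\Omega$ is then block diagonal, which gives $F_1=F_2=0$. Up to the factors $e^{\kappa_jx}$ these constant columns solve (\ref{sp}) for $u=0$, so $F_3=\rho_x=0$ by (a).

\paragraph{The solitons}
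Let $k_1,\dots,k_M$ be distinct, with $k_{jR}>0>k_{jI}$, and put $z_j=k_j^2$. For columns of the form $(\phi_j,k_j\phi_j,\chi_j)$, Eq.~(\ref{om}) gives
\begin{equation}
\Omega_{lj}=\frac{\phi_l^*\phi_j}{k_l^*+k_j}+\frac{\chi_l^\dagger\chi_j}{2i(z_j-z_l^*)} . \label{gram}
\end{equation}
This matrix is positive definite as long as no column vanishes, because
\[
\xi^\dagger\Omega\xi=\int_0^\infty\Big(\Big|\sum_j\xi_j\phi_je^{-k_jy}\Big|^2+\frac12\Big|\sum_j\xi_j\chi_je^{-iz_jy}\Big|^2\Big)dy .
\]
Transforming $u=0$ with $\phi_j=\mu_je^{k_jx}$ and $\chi_j=c_j$, where $\mu_j\ne0$ and $c_j\neq0$ are constants, gives
\begin{equation}
u[k,c,\mu]:\qquad S^T=-\phi\,\Omega^{-1}c^\dagger,\qquad L=2(\ln\det\Omega)_{xx}. \label{ysol}
\end{equation}
These profiles are of Schwartz class by (a) and (b). With $\mu_j$ replaced by $\mu_je^{ik_j^2t}$ they are the known bright multisolitons \cite{kst,lsri22}. For $M=N=2$ and $c_j=e_j$ we obtain the nondegenerate soliton (13) of \cite{src}, with $\alpha_1=8k_{1R}k_{1I}\mu_1$ and $\beta_1=8k_{2R}k_{2I}\mu_2$.

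\paragraph{Removing the solitons}
Let $u$ be of Schwartz class, and suppose that $\cL$ has eigenfunctions $\phi_j$ with eigenvalues $k_j^{*2}$, the $k_j$ being as above. At $+\infty$ the $j$th column is asymptotic to a nonzero multiple of $(1,-k_j^*,0)e^{-k_j^*x}$. Hence $\Omega=-\int_x^\infty\phi^\dagger\phi$ is negative definite for every $x$, and (\ref{bdt}) defines a new potential $u_0$. It is of Schwartz class: at $+\infty$ this follows from (a) and (b), and at $-\infty$ from the rapid decay of $\phi$.

To find the conserved quantities of $u_0$, let $\lambda>0$ be large. Let $(f,g)$ be the solution at $z=\lambda^2$ which decays at $+\infty$ with $f\sim e^{-\lambda x}$, and put $b(\lambda;u)=\lim_{x\to-\infty}e^{\lambda x}f$. The substitution $f_x=(r-\lambda)f$, $g=vf$ gives
\begin{equation}
r_x+r^2-2\lambda r+L=\tfrac i2S^Tv,\qquad v_x+(r-\lambda)v=S^*. \label{ric}
\end{equation}
The usual expansion in $1/\lambda$ begins with
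\[
r=\frac L{2\lambda}+\frac{L_x+i|S|^2}{4\lambda^2}+\cdots,\qquad
v=-\frac{S^*}\lambda-\frac{S_x^*}{\lambda^2}-\frac{S^*_{xx}+LS^*/2}{\lambda^3}+\cdots .
\]
Inserting these terms in the first equation of (\ref{ric}) and integrating, we find
\[
\ln b=-\int r=-\frac{\int L}{2\lambda}-\frac{iI_1}{4\lambda^2}-\frac{I_2}{4\lambda^3}+\frac{iI_3}{4\lambda^4}+O(\lambda^{-5}).
\]

Here $\omega=-\int_x^\infty\phi^\dagger f$, so $\tilde f/f\to1$ at $-\infty$. At $+\infty$ the ratio tends to $1-\sum_{j,l}(\Gamma^{-1})_{jl}/(k_l+\lambda)$, where $\Gamma_{lj}=1/(k_l+k_j^*)$. This rational function vanishes at each $\lambda=k_j^*$, and so it equals $\prod_j(\lambda-k_j^*)/(\lambda+k_j)$. It follows that $b(\lambda;u)$ is $b(\lambda;u_0)$ times this product. Comparing expansions gives the trace formulas
\begin{equation}
(I_1,I_2,I_3)(u_0)=(I_1,I_2,I_3)(u)-\sum_j\Big(-4\Im k_j^2,\ \tfrac83\Re k_j^3,\ 2\Im k_j^4\Big). \label{tr}
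\end{equation}

\paragraph{Size of the remainder}
Fix $\hat u=u[\hat k,\hat c,\hat\mu]$. From here on, constants may depend on $\hat u$ but not on time. For the matrix (\ref{gram}) of this soliton, $\Omega^{-1}$ has a finite limit at $-\infty$ and tends to zero at $+\infty$. Since $\tilde\phi^\dagger\tilde\phi=-(\Omega^{-1})_x$ and $\tilde\chi=\hat c\,\Omega^{-1}$, the $\tilde\phi_j$ are eigenfunctions of $\cL$ with eigenvalues $\hat k_j^{*2}$. Removing them returns zero, so (\ref{tr}) gives $I_1(\hat u)=4\sum_j\Im\hat k_j^{*2}$.

These eigenvalues are algebraically simple, by the classical trace bound for dissipative operators \cite{gk}. In detail, integration by parts gives $\Im\int f^*\cL f=\frac14|\int S^*f|^2$. Sum this over an orthonormal basis of the span of the $M$ generalized eigenspaces and apply Bessel's inequality. If $n_j$ are the multiplicities, we get $\sum_jn_j\Im\hat k_j^{*2}\le I_1(\hat u)/4$, which forces $n_j=1$.

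As a bounded operator from $H^2$ to $L^2$, $\cL$ depends polynomially on $(S,S^*,L)$ in the energy space. The $M$ eigenvalues $k_j^{*2}$ and suitably normalized eigenfunctions are therefore smooth functions of $u$ near $\hat u$ \cite{kato}. Let $\cD(u)$ be the sum of the three entries on the right of (\ref{tr}). It is smooth and vanishes at $\hat u$. For Schwartz $u$ near $\hat u$, the first trace formula shows that $I_1(u_0)$ is small, and (\ref{coer}) gives $\cD(u)\ge0$. By density $\hat u$ is a local minimum of $\cD$, whence $\cD(u)\le C\|u-\hat u\|_E^2$.

Now let $u(t)$ be a Schwartz solution with $\delta=\|u(0)-\hat u\|_E$ small. Propagate the eigenfunctions by the unitary flow $\phi_t=i(\partial_x^2+L)\phi$. The Lax equation shows that they remain eigenfunctions with the same eigenvalues. The components of $S$ obey the same flow, so the $N\times M$ matrix
\[
c=\Big(\int S^*\phi\Big)\Big(\int\phi^\dagger\phi\Big)^{-1}=\lim_{x\to-\infty}\chi\Omega^{-1}
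\]
is constant in time. For $\hat u$ itself it equals $\hat c$. Let $u_0(t)$ be the result of removing the solitons at time $t$. The right side of (\ref{tr}) is conserved, so (\ref{coer}) yields
\begin{equation}
\|u_0(t)\|_E+|k-\hat k|+|c-\hat c|\le C\delta\quad\text{for all }t. \label{u0}
\end{equation}

\paragraph{Restoring the solitons}
Fix $t$. We recover $u$ from $u_0=(S_0,L_0)$ by means of the columns $\Psi_j=(\tilde\phi_j,\tilde\phi_{j,x},\tilde\chi_j)$. Each $\Psi_j$ solves (\ref{sp}) for $u_0$ at $z=k_j^2$ and tends to $(0,0,c_j)$ at $-\infty$. We split it into a bounded and a growing part.

For the bounded part, put $g_j=c_j+\int_{-\infty}^xS_0^*f_j$ in (\ref{sp}). Since $\partial_x^2-k_j^2:H^2\to L^2$ is invertible, a Neumann series gives a solution with
\[
\|f_j\|_{H^2}+\sup_x|g_j-\hat c_j|\le C\delta .
\]
For the growing part, solve (\ref{ric}) for $u_0$ with $\lambda=-k_j$. The operators $\partial_x+2k_j$ and $\partial_x+k_j$ are invertible from $H^1$ to $L^2$, so a contraction gives a solution with $\|r_j\|_{H^1}+\|v_j\|_{H^1}\le C\delta$. The solutions of (\ref{sp}) which vanish at $-\infty$ form a one-dimensional space. Therefore, for some constant $\nu_j$,
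\[
\Psi_j=(f_j,f_{j,x},g_j)+h_j\,(1,k_j+r_j,v_j),\qquad h_j=\nu_j\exp\Big(k_jx+\int_0^xr_j\Big).
\]
We have $\nu_j\ne0$. Indeed, $|\tilde\phi_j|^2=-\partial_x(\Omega^{-1})_{jj}$ and $\Omega\to0$ at $+\infty$, so $\tilde\phi_j\notin L^2$.

The integral of $r_j$ need not be small, and so we match each soliton at its own centre. As $\sup|r_j|\le C\delta$, the function $|h_j|$ increases from $0$ to $\infty$ and equals $1$ at a unique point $x_j$. Define $\mu_j$ by $\mu_je^{\hat k_jx_j}=h_j(x_j)$. Put $\zeta_j=h_j$ for $x\le x_j$ and $\zeta_j=1/h_j$ for $x>x_j$. Define $\hat\zeta_j$ in the same way from $\mu_je^{\hat k_jx}$. With $y=|x-x_j|$ we have
\begin{equation}
|\zeta_j|\le1,\qquad|\hat\zeta_j|=e^{-\hat k_{jR}y},\qquad|\zeta_j-\hat\zeta_j|\le C\delta\,y\,e^{-\hat k_{jR}y/2}. \label{zeta}
\end{equation}
By (a) we may divide $\Psi_j$ by $h_j$ for $x>x_j$. It then equals the model column
\[
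(\zeta_j,k_j\zeta_j,g_j)\quad(x\le x_j),\qquad(1,k_j,\zeta_jg_j)\quad(x>x_j),
\]
plus an error $\varrho_j$ with $\|\varrho_j\|+\sup|\varrho_j|\le C\delta$.

For each of the $2^M$ combinations of these two forms, let $\cG(\zeta,k,g)$ be the value of $F$ on the model columns. No model column vanishes when $|\zeta_j|\le1$ and $(k,g)$ lies in a small closed ball about $(\hat k,\hat c)$. The matrix (\ref{gram}) is thus positive definite on this compact set. Hence $\rho$ and $F$ are bounded, together with their derivatives, on a fixed neighbourhood of it. By (b), $\cG(0,k,g)=0$, so the derivatives of $\cG$ with respect to $k$ and $g$ are $O(|\zeta|)$. At every $x$ we conclude that
\[
|F(\Psi)-\cG(\hat\zeta,\hat k,\hat c)|\le C\big(|\varrho|+|\zeta-\hat\zeta|+\delta|\hat\zeta|\big).
\]
By (\ref{zeta}) the right side has $L^2$ norm at most $C\delta$, wherever the centres $x_j$ lie. By (a), $\cG(\hat\zeta,\hat k,\hat c)$ is exactly the function $F$ of the soliton $u[\hat k,\hat c,\mu]$. Equations (\ref{F}) and (\ref{u0}) now give the following.

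\begin{theorem}
Let $N,M\ge1$, and let $\hat u=u[\hat k,\hat c,\hat\mu]$ be any soliton (\ref{ysol}). There are $\delta_0,C>0$ such that every Schwartz solution of (\ref{yo}) with $\delta=\|u(0)-\hat u\|_E<\delta_0$ satisfies
\[
\inf_{\mu_1,\dots,\mu_M\ne0}\big\|u(t)-u[\hat k,\hat c,\mu]\big\|_E\le C\delta
\]
throughout its interval of existence, with $C$ independent of that interval.
\end{theorem}

Only the energy norm enters, so the bound passes to any solution which is a limit of Schwartz solutions in that norm. The wave numbers and polarizations in the theorem are those of the original soliton. For the double-hump soliton (13) of \cite{src}, the perturbed solution is thus described at all times, up to an error $C\delta$, by that same formula with only $\alpha_1$ and $\beta_1$ varying. The degenerate soliton is the case $M=1$.

\section{Conclusion}

We have shown that the nondegenerate solitons found in \cite{src} for the Manakov system, the CCNLS system and the LSRI system with nonlinearities of one sign are nonlinearly stable. For the CNLS equations, the $H^M$ theory for two components \cite{ls} is extended to $L^2$ perturbations, any number of components and coinciding wave numbers, with a uniform linear bound. For the LSRI system, Theorem 2 is to our knowledge the first nonlinear stability theorem for solitons with more than one wave number.

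Two questions are not settled here. We have not shown that the constants in Theorem 2 stay bounded when wave numbers merge. We have also not treated mixed signs of nonlinearity. In that case the nondegenerate CNLS solutions of \cite{src} are singular, while the LSRI system has regular counterpropagating solutions for which the positivity used above is lost.

\begin{thebibliography}{99}
\bibitem{man} S.V. Manakov, Sov. Phys. JETP 38 (1974) 248.
\bibitem{prl} S. Stalin, R. Ramakrishnan, M. Senthilvelan, M. Lakshmanan, Phys. Rev. Lett. 122 (2019) 043901.
\bibitem{qin} Y.-H. Qin, L.-C. Zhao, L. Ling, Phys. Rev. E 100 (2019) 022212.
\bibitem{src} S. Stalin, R. Ramakrishnan, M. Lakshmanan, Nondegenerate soliton solutions in certain coupled nonlinear Schr\"odinger systems, Phys. Lett. A 384 (2020) 126201; arXiv:1912.03985.
\bibitem{ncomp} R. Ramakrishnan, S. Stalin, M. Lakshmanan, arXiv:2102.06506.
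\bibitem{lsri22} S. Stalin, R. Ramakrishnan, M. Lakshmanan, Phys. Rev. E 105 (2022) 044203.
\bibitem{gen} R. Ramakrishnan, S. Roy, S. Stalin, M. Lakshmanan, arXiv:2607.28197.
\bibitem{glw} Y. Guo, Y. Luo, J. Wei, arXiv:2606.16544.
\bibitem{py} D.E. Pelinovsky, J. Yang, Stud. Appl. Math. 115 (2005) 109.
\bibitem{lps} L. Ling, D.E. Pelinovsky, H. Su, arXiv:2411.08787.
\bibitem{ls} L. Ling, H. Su, Nonlinear stability of vector multi-solitons in coupled NLS and modified KdV equations, arXiv:2510.12129.
\bibitem{hls} Y. Huang, L. Ling, H. Su, arXiv:2609.16480.
\bibitem{gc} B. Guo, L. Chen, Math. Methods Appl. Sci. 21 (1998) 883.
\bibitem{be} H. Borluk, S. Erbay, arXiv:0910.0978.
\bibitem{mp} T. Mizumachi, D. Pelinovsky, Int. Math. Res. Not. (2012) 2034.
\bibitem{cp} A. Contreras, D.E. Pelinovsky, arXiv:1307.2975.
\bibitem{kt} H. Koch, D. Tataru, Multisolitons for the cubic NLS in 1-d and their stability, arXiv:2008.13352.
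\bibitem{tsu} Y. Tsutsumi, Funkcial. Ekvac. 30 (1987) 115.
\bibitem{caz} T. Cazenave, Semilinear Schr\"odinger Equations, AMS, 2003.
\bibitem{apt} M.J. Ablowitz, B. Prinari, A.D. Trubatch, Discrete and Continuous Nonlinear Schr\"odinger Systems, Cambridge University Press, 2004.
\bibitem{zs} V.E. Zakharov, A.B. Shabat, Funct. Anal. Appl. 13 (1979) 166.
\bibitem{tu} C.-L. Terng, K. Uhlenbeck, Comm. Pure Appl. Math. 53 (2000) 1.
\bibitem{ps} Q.-H. Park, H.J. Shin, Phys. Rev. E 59 (1999) 2373.
\bibitem{yo} N. Yajima, M. Oikawa, Prog. Theor. Phys. 56 (1976) 1719.
\bibitem{cheng} Y. Cheng, J. Math. Phys. 33 (1992) 3774.
\bibitem{ms} V.B. Matveev, M.A. Salle, Darboux Transformations and Solitons, Springer, 1991.
\bibitem{kst} T. Kanna, K. Sakkaravarthi, K. Tamilselvan, Phys. Rev. E 88 (2013) 062921.
\bibitem{gk} I.C. Gohberg, M.G. Krein, Introduction to the Theory of Linear Nonselfadjoint Operators, AMS, 1969.
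\bibitem{kato} T. Kato, Perturbation Theory for Linear Operators, Springer, 1966.
\end{thebibliography}

\end{document}
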